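\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Walsh summation over dilates of a region]{Walsh--Fourier summation over dilates of a region in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


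\subjclass[2020]{42C10, 42B08}

\keywords{Multiple Walsh series, Carleson theorem, Besicovitch set}

\begin{abstract}
We determine the convex regions $K\subset\mathbb{R}^d$, $d\ge2$, for which the Walsh--Fourier sums of every $L^2$ function over the dilates of $K$ converge almost everywhere. They are exactly the boxes with sides parallel to the axes. For every other convex region, the sums of a generic continuous function are unbounded at every point. A similar alternative holds for star-shaped regions with piecewise $C^1$ boundary. This completes the work of Harris \cite{Har87}, who proved almost everywhere divergence in $L^p$ for $p<2$. The proof places wave packets on a Besicovitch-type set over $\mathbb{F}_2$ built from a linear code.
\end{abstract}

\maketitle

\section{Introduction}

For $k=\sum_{j\ge0}k^{(j)}2^j\in\N_0$ and $x=\sum_{j\ge0}x^{(j)}2^{-j-1}\in[0,1)$, written in binary with the terminating expansion whenever there is one, the Walsh--Paley function is
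\[
w_k(x):=(-1)^{\sum_j k^{(j)}x^{(j)}}.
\]
Let $d\ge2$. For $k\in\N_0^d$ and $x\in[0,1)^d$ put $w_k(x):=w_{k_1}(x_1)\cdots w_{k_d}(x_d)$. Then $w_kw_l=w_{k\oplus l}$, where $\oplus$ is binary addition without carries in each coordinate.

By a \textit{gauge} we mean a continuous function $\nu:[0,\infty)^d\to[0,\infty)$ that is homogeneous of degree one and vanishes only at the origin. It describes the star-shaped region $K:=\{\nu\le1\}$, and the Walsh--Fourier sums over the dilates of $K$ are
\begin{equation}\label{e:def}
S_Rf(x):=\sum_{k\in\N_0^d,\ \nu(k)\le R}\widehat f(k)w_k(x),\qquad \widehat f(k):=\int_{[0,1)^d}fw_k.
\end{equation}
The gauges $\max_i\xi_i$, $\xi_1+\dots+\xi_d$ and $|\xi|$ give the cubic, triangular and spherical sums.

For the trigonometric system, Fefferman \cite{Fef71a} deduced from the Carleson--Hunt theorem that sums over the dilates of any fixed polygon converge almost everywhere in $L^p$, $p>1$. Spherical sums can diverge when $p<2$, as a consequence of his theorem on the ball multiplier \cite{Fef71b}. The case $p=2$ of spherical sums is a well-known open problem; see \cite{Ash21}.

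For the Walsh system, the one-dimensional Carleson--Hunt theorem is due to Billard \cite{Bil67} and Sj\"olin \cite{Sjo69}. Cubic sums converge almost everywhere in $L^2$ (see M\'oricz \cite{Mor76}), and Weisz \cite{Wei26} recently extended this to all $p>1$. Other polygons behave differently. Harris \cite{Har87} showed that if a planar region has a piecewise $C^1$ boundary that is not everywhere parallel to the axes, then for each $1\le p<2$ some $f\in L^p$ has almost everywhere divergent sums. Positive results for triangular summation concern means of the partial sums; see G\'at \cite{Gat18}.

The counterexamples with bounded functions that we know of allow the shape of the region to change. Getsadze \cite{Get85} treated unrestricted rectangular sums, and Karagulyan and Muradyan \cite{KM14} treated a sequence of triangles of varying shape. To our knowledge the following problem has remained open, even for the triangle.

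\begin{problem}\label{prob:main}
For which regions $K$ do the sums \eqref{e:def} converge almost everywhere for every $f\in L^2([0,1)^d)$? For which regions does this hold for every continuous $f$?
\end{problem}

We call $\nu$ \textit{oblique} if there is a point of $(0,\infty)^d$ at which $\nu$ is differentiable and has at least two nonzero partial derivatives. Our first result says that one such point leads to the strongest form of divergence.

\begin{theorem}\label{t:oblique}
Let $d\ge2$ and let $\nu$ be an oblique gauge. Then there is a dense $G_\delta$ set of functions $f\in C([0,1]^d)$ such that
\[
\limsup_{R\to\infty}|S_Rf(x)|=\infty\quad\text{for every } x\in[0,1)^d.
\]
\end{theorem}

The theorem applies to triangular and spherical sums in all dimensions $d\ge2$. It also answers both questions of Problem~\ref{prob:main} for the usual classes of regions. We say that $\nu$ is \textit{piecewise $C^1$} if it is $C^1$ on each of finitely many connected open cones whose union is dense in $(0,\infty)^d$.

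\begin{theorem}\label{t:classification}
Let $d\ge2$ and let $\nu$ be a gauge.
\begin{enumerate}[(a)]
\item (Convex case) If $\nu$ is convex, then $S_Rf\to f$ almost everywhere for every $f\in L^2$ if and only if
\[
K=[0,a_1]\times\dots\times[0,a_d]\quad\text{for some } a_1,\dots,a_d>0.
\]
\item (Piecewise smooth case) If $\nu$ is piecewise $C^1$, then $S_Rf\to f$ almost everywhere for every $f\in L^2$ if and only if $\{\nu=1\}$ is contained in finitely many hyperplanes of the form $\{\xi_i=a\}$, $a>0$.
\end{enumerate}
In both cases, if the condition on the region fails, then the conclusion of Theorem~\ref{t:oblique} holds.
\end{theorem}

Let us explain why polygons behave so differently for the two systems. The frequencies $(1,1)$, $(2,0)$, $(0,2)$, $(3,3)$ form an affine plane with respect to $\oplus$. Three of them lie on the line $k_1+k_2=2$ and the fourth does not. A partial sum can therefore test the \textit{product} of two binary digits of a frequency, and something similar is true for every oblique line. With such tests one can average different wave packets of a function along different subspaces.

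It remains to arrange the packets. We group them according to a parameter $u$, which we call the colour. On a fixed proportion of each packet all colours overlap, and they interfere so as to reproduce a translate of a previously constructed function. On another fixed proportion, packets of different colours are disjoint. Cutting off the second part and restoring it with a partial sum adds a fixed amount to a level set of the maximal function, and nothing gained earlier is lost. This step can be repeated indefinitely.

The use of wave packets with independent signs on Besicovitch-type configurations goes back to Fefferman \cite{Fef71b} and to Beckner, Carbery, Semmes and Soria \cite{BCSS89}. Here the configuration comes from Elias's random codes for the erasure channel \cite{Eli55}. We also prescribe the multiplicities of the packets point by point, in the spirit of Falconer's sets with prescribed projections \cite{Fal86}.

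Finally, the construction relies on the torsion of the dyadic group and says nothing about spherical sums of trigonometric series. We do not try to optimize the rate of divergence.

\subsection*{Structure of the paper}
Section~\ref{s:preliminary} collects the known results that we need and introduces a maximal operator on finite vector spaces over $\F$. Section~\ref{s:finite} is the core of the paper: there we construct bounded functions for which this operator is large everywhere. In Section~\ref{s:proof_oblique} we transfer these functions to the Walsh system and prove Theorem~\ref{t:oblique}. Theorem~\ref{t:classification} is proved in Section~\ref{s:proof_classification}.

\subsection*{Notation}
All functions are real-valued. A \textit{space} is a finite-dimensional vector space over $\F$. If $X$ is a space with dual $X^*$, we write $\chi_\zeta(x):=(-1)^{\langle\zeta,x\rangle}$ for $\zeta\in X^*$, and $\widehat f(\zeta)$ for the average of $f\chi_\zeta$ over $X$. For $I\subset X^*$ put $P_If:=\sum_{\zeta\in I}\widehat f(\zeta)\chi_\zeta$. The cardinality of $A\subset X$ is $\#A$, and its \textit{density} is $\#A/\#X$. For $a,t\in\F^n$, we write $at$ for the coordinatewise product and $|t|$ for the number of nonzero coordinates of $t$. The standard basis vectors are $e_j$.

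\section{Preliminaries}
\label{s:preliminary}

\subsection{The Walsh--Carleson theorem}
The positive part of Theorem~\ref{t:classification} rests on the following result.

\begin{theorem}[\cite{Bil67,Sjo69}]\label{t:billard}
There is a constant $C$ such that for all $f\in L^2([0,1))$,
\[
\Big\|\sup_{n\ge0}\Big|\sum_{k\le n}\widehat f(k)w_k\Big|\Big\|_{L^2}\le C\|f\|_{L^2}.
\]
\end{theorem}

\subsection{A linear code at the erasure threshold}
For $t\in\F^n$ let $V_t:=\{at:a\in\F^n\}$, a coordinate subspace of dimension $|t|$. The next lemma is a form of the fact that random linear codes attain the capacity of the erasure channel \cite{Eli55}. We include the proof because we need information on both sides of the threshold.

\begin{lemma}\label{l:code}
For every $r\ge1$ there are $m\ge1$, $n=2m$, a linear map
\[
G=(G',G''):\F^n\to\F^m\times\F^r,
\]
and disjoint sets $\cN,\cF\subset\F^n$, both of density between $\frac13$ and $\frac12$, such that
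\begin{enumerate}[(i)]
\item $G$ maps $V_t$ onto $\F^m\times\F^r$ for every $t\in\cN$;
\item $G'$ is injective on $V_t$ for every $t\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN$ be the set of $t$ with $|t|>m$ for which $G|_{V_t}$ is onto. Let $\cF$ be the set of $t$ with $|t|<m$ for which $G'|_{V_t}$ is injective. These sets are disjoint and have density at most $\frac12$.

Choose $G$ uniformly at random. By the union bound, $G|_{V_t}$ fails to be onto with probability at most $2^{m+r-|t|}$, and $G'|_{V_t}$ fails to be injective with probability at most $2^{|t|-m}$. If $m$ is large in terms of $r$, at least nine tenths of all $t$ satisfy $|t|\ge m+r+4$ or $|t|\le m-4$. The expected density of $\cN\cup\cF$ is then at least $\frac9{10}\cdot\frac{15}{16}>\frac56$. For a choice of $G$ attaining this bound, both sets have density at least $\frac13$.
\end{proof}

\subsection{Tests and intervals}
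Let $X$ be a space. A \textit{test} on $X^*$ is a product $AB$ of two affine maps $A,B:X^*\to\F$. Taking $B=1$ shows that every affine map is a test. A \textit{list} is a finite sequence $\tau=(\tau_1,\dots,\tau_m)$ of tests. It assigns to each $\zeta\in X^*$ a word $\tau(\zeta)\in\{0,1\}^m$, and we order words lexicographically. An \textit{interval} is a set of the form
\[
I=\{\zeta\in X^*: \mathbf{w}\le\tau(\zeta)\le \mathbf{w}'\}
\]
for two words $\mathbf w,\mathbf w'$. We define
\[
M_\tau f(x):=\max_{I\text{ interval}}|P_If(x)|.
\]
If tests are appended to the end of a list, then intervals remain intervals, so $M_\tau f$ does not decrease. By appending the coordinate functions we may always assume that $\tau$ is injective on $X^*$. We then call $\tau$ \textit{separating}. A test on $X^*$ will also be regarded as a test on $X^*\times Y^*$.

\subsection{Large partial sums on a small set}
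Kahane and Katznelson \cite{KK66} showed that the partial sums of a bounded trigonometric polynomial can be large on a prescribed small set. The following substitute is based on the usual computation of the Lebesgue constants of the Walsh system.

\begin{lemma}\label{l:small}
Let $Z\subset X$ have density $\delta$, and let $L\ge2$ be even. There are a list $\tau$ consisting of affine maps, a function $g$ on $X$ with $|g|\le1$, and a set $Z'\subset Z$ of density at most $2^L\delta^2$, such that $M_\tau g\ge L/3$ on $Z\setminus Z'$.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_L\in X$ independently and uniformly, and write $v(s):=\sum_js_jv_j$ for $s\in\F^L$. Let $Z'$ be the set of $z\in Z$ such that $z+v(s)\in Z$ for some $s\ne0$. Each $v(s)$ with $s\ne0$ is uniformly distributed, so we can fix a choice for which $Z'$ has density at most $2^L\delta^2$.

The points $z+v(s)$ with $z\in Z\setminus Z'$ and $s\in\F^L$ are all distinct. For such $z$ put $g(z):=\frac13$, and put $g(z+v(s)):=(-1)^j$ if $j$ is the largest index with $s_j=1$. Let $g=0$ elsewhere. If $E_j$ denotes averaging over the cosets of the span of $v_1,\dots,v_j$, then
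\[
E_jg(z)=\tfrac12\big(E_{j-1}g(z)+(-1)^j\big),\qquad\text{so}\qquad E_jg(z)=\tfrac13(-1)^j.
\]

Let $\tau_j(\zeta):=\langle\zeta,v_j\rangle+j \pmod 2$ and $I:=\{\zeta:\tau(\zeta)<1010\cdots10\}$. A frequency $\zeta$ lies in this interval exactly when the first index $j$ with $\langle\zeta,v_j\rangle=1$ exists and is odd. Hence $P_I=\sum_{j\text{ odd}}(E_{j-1}-E_j)$, and $P_Ig(z)=L/3$.
\end{proof}

\section{Partial sums on finite spaces}
\label{s:finite}

We prove three propositions, each of which is used for the next. The first contains the wave packet construction.

\begin{proposition}\label{p:packets}
Let $X\ne\{0\}$ be a space, and let numbers $h_u\ge1$, $u\in X^*$, be given. Then there are a space $W$, a list $\sigma$ on $W^*$, a nonempty set $N\subset W$, maps $\epsilon:N\to\{\pm1\}$ and $\theta:N\to X$, and pairwise disjoint sets $D_u\subset W\setminus N$ with the following property. Let $\Pi$ be the Fourier projection onto the frequencies at which all tests of $\sigma$ vanish, and let
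\[
\psi_u(w):=\epsilon(w)\chi_u(\theta(w))\ \text{ for } w\in N,\qquad \psi_u:=0\ \text{ on } W\setminus N.
\]
Then, with $c:=10^{-10}$, for every $u\in X^*$,
\begin{equation}\label{e:packets}
|\Pi\psi_u|\ge h_u\ \text{ on } D_u\qquad\text{and}\qquad h_u^2\,\#D_u\ge c\,\#N.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:most}
For all $H\ge1$ and $\delta>0$ there are a space $X$, a list $\tau$ and a function $F$ on $X$ such that $|F|\le1$ and the set $\{M_\tau F<H\}$ has density at most $\delta$.
\end{proposition}

\begin{proposition}\label{p:all}
For every integer $H\ge1$ there are a space $X$, a list $\tau$ and a function $F$ on $X$ such that $|F|\le2$ and $M_\tau F\ge H$ at every point of $X$.
\end{proposition}

\textit{Note.} It is essential in Proposition~\ref{p:packets} that $c$ does not depend on $X$ or on the heights $h_u$, and that $|\psi_u|$ is exactly $1$ on $N$. These two facts allow us to iterate without loss.

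\begin{proof}[Proof of Proposition~\ref{p:packets}]
Identify $X^*$ with $\F^r$, and take $m,n,G,\cN,\cF$ from Lemma~\ref{l:code}. We first fix the parameters. Put $\kappa:=2^{n-m-r}$, choose an odd integer $J$ such that
\[
\Lambda:=\kappa^2J\ge4^n,
\]
and let $Q_u$ be the power of two with
\begin{equation}\label{e:Q}
10^4h_u^2\Lambda\le Q_u<2\cdot10^4h_u^2\Lambda.
\end{equation}

\smallskip
\textit{Step 1: a Besicovitch-type family.}
Let $Y_0:=\F^n\times(\F^m\times\F^r)$, with points $(t,b)$, where $b=(b',b'')$. For a colour $u\in\F^r$ and a slope $a\in\F^n$ define
\[
\Gamma_{u,a}:=\big\{\big(t,\,G(at)+(0,u)\big):t\in\F^n\big\}.
\]
This is a coset of the span of the vectors $(e_j,a_jGe_j)$, $1\le j\le n$.

Let $\cP$ be the set of points $(t,b)$ with $t\in\cF$ that lie on some $\Gamma_{u,a}$. Suppose that $p=(t,b)\in\cP$ lies on $\Gamma_{u,a}$. By Lemma~\ref{l:code}(ii), the equation $G'(at)=b'$ determines $at$, and therefore also $u=b''+G''(at)$. So all the sets through $p$ have the same colour, which we denote by $u(p)$, and exactly $\mu_p:=2^{n-|t|}$ slopes occur.

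\smallskip
\textit{Step 2: prescribing the multiplicities.}
For $p\in\cP$ let $\rho_p:=Q_{u(p)}/\mu_p$, which is a positive integer. Put
\[
\Omega:=\prod_{p\in\cP}\{1,\dots,\rho_p\},\qquad Y_1:=Y_0\times\prod_{p\in\cP}Y_0^{\rho_p}.
\]
For $\omega\in\Omega$ define an affine injection $\iota_\omega:Y_0\to Y_1$ by
\[
\iota_\omega(y):=\big(y,(y_{p,i})_{p,i}\big),\qquad y_{p,i}:=\begin{cases}y+p,&i=\omega_p,\\0,&i\ne\omega_p.\end{cases}
\]
Since $y+p\neq0$ for $y\ne p$, we have
\begin{equation}\label{e:glue}
\iota_\omega(y)=\iota_{\omega'}(y')\iff y=y'\ \text{ and }\ \omega_p=\omega'_p\ \text{ for all } p\in\cP\setminus\{y\}.
\end{equation}
Thus the copies $\iota_\omega(Y_0)$ meet in groups of $\rho_p$ above each $p\in\cP$, and nowhere else.

\smallskip
\textit{Step 3: the wave packets.}
Let $Y:=Y_1\times\F^J$, and let $\cI$ be the disjoint union of $\Omega\times\{1,\dots,n\}\times\F$ and $\{1,\dots,J\}$. Writing $\iota'_\omega$ for the linear part of $\iota_\omega$, define vectors $v_i\in Y$, $i\in\cI$, by
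\[
v_{(\omega,j,e)}:=\big(\iota'_\omega(e_j,e\,Ge_j),0\big),\qquad v_l:=(0,e_l).
\]
Let $W:=Y\times\F^{\cI}$, with points $(y,z)$ and frequencies $(\eta,\xi)$. The list $\sigma$ consists of the tests
\[
(\eta,\xi)\mapsto\xi_i\langle\eta,v_i\rangle,\qquad i\in\cI,
\]
in any order. The projection $\Pi$ acts on a function $\chi_\xi(z)\phi(y)$ by averaging $\phi$ over the cosets of the span of $\{v_i:\xi_i=1\}$.

Write $s_i:=(-1)^{z_i}$. For $u\in\F^r$, $\omega\in\Omega$, $a\in\F^n$ and $1\le l\le J$ define a tube and a character by
\[
T_{u,\omega,a,l}:=\iota_\omega(\Gamma_{u,a})\times\{0,e_l\},\qquad \chi_{\omega,a,l}:=s_l\prod_{j=1}^ns_{(\omega,j,a_j)},
\]
and put
\[
\Psi_u(y,z):=\sum_{\omega,a,l}\chi_{\omega,a,l}(z)\,1_{T_{u,\omega,a,l}}(y).
\]
The characters $\chi_{\omega,a,l}$ are distinct. Each tube is a coset of the span of those $v_i$ whose index occurs in the corresponding character.

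For the rest of the proof, $W$ carries the product of counting measure in $y$ and uniform probability in $z$. We write $|\cdot|$ for this measure, which is a multiple of counting measure, and $\E$ for the average in $z$.

For a point $y=(y_1,y')\in Y_1\times\F^J$, let $t$ be the first coordinate of $y_1$. Define
\[
Y_\near:=\{t\in\cN,\ y'=0\},\qquad Y_\far:=\{t\in\cF,\ y'\ne0\}.
\]
Every tube has the same proportion $\alpha\in[\frac16,\frac14]$ of its points in $Y_\near$, and the same proportion $\beta\in[\frac16,\frac14]$ in $Y_\far$. Put $g_u:=1_{Y_\far}\Psi_u$. By the description of $\Pi$ and the orthogonality of the characters,
\begin{equation}\label{e:proportions}
\Pi g_u=\beta\Psi_u,\qquad \|g_u\|_2^2=\frac\beta\alpha\,\|1_{Y_\near}\Psi_u\|_2^2.
\end{equation}

\smallskip
\textit{Step 4: interference on $Y_\near$.}
For $t\in\cN$ the linear map $a\mapsto G(at)$ is onto. Let $K_t$ be its kernel, which has $\kappa$ elements, and let $R_t$ be a linear right inverse.

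On $Y_\near$, the function $\Psi_u$ vanishes except at points $y=(\iota_\omega(t,b),0)$. Such a point determines $\omega$ by \eqref{e:glue}, because $(t,b)\notin\cP$. Put $\gamma_j:=z_{(\omega,j,0)}+z_{(\omega,j,1)}$ and $s_0:=\prod_js_{(\omega,j,0)}$. Then $\prod_js_{(\omega,j,a_j)}=s_0(-1)^{\langle\gamma,a\rangle}$. The slopes of colour $u$ through $(t,b)$ form the coset $R_tb+R_t(0,u)+K_t$. Summing over this coset gives
\[
\Psi_u(y,z)=\Big(\sum_{l=1}^Js_l\Big)\,s_0\,(-1)^{\langle\gamma,R_tb\rangle}\,(-1)^{\langle\gamma,R_t(0,u)\rangle}\,\kappa\,1_{\{\gamma\perp K_t\}}.
\]
Let $N$ be the set of all $(y,z)$ with $y$ of this form and $\gamma\perp K_t$. It is nonempty and does not depend on $u$. On $N$, define $\epsilon$ and $\theta$ by
\[
\epsilon:=\sgn\Big(\sum_ls_l\Big)\,s_0\,(-1)^{\langle\gamma,R_tb\rangle},\qquad \langle u,\theta\rangle:=\langle\gamma,R_t(0,u)\rangle\quad(u\in X^*).
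\]
The sign is nonzero because $J$ is odd. With $\psi_u$ as in the statement, we obtain
\[
1_{Y_\near}\Psi_u=\kappa\Big|\sum_ls_l\Big|\,\psi_u.
\]
Membership in $N$ does not involve $s_1,\dots,s_J$. Moreover, $\E|\sum_ls_l|^2=J$ and $\E|\sum_ls_l|^4\le3J^2$, so H\"older's inequality gives $\E|\sum_ls_l|\ge\sqrt{J/3}$. Therefore
\begin{equation}\label{e:near}
\|1_{Y_\near}\Psi_u\|_2^2=\Lambda|N|,\qquad \langle\psi_u,\Psi_u\rangle\ge\sqrt{\Lambda/3}\,|N|.
\end{equation}

\smallskip
\textit{Step 5: separation on $Y_\far$.}
The function $g_u$ is supported in
\[
B_u:=\big\{(\iota_\omega(p),e_l):\ \omega\in\Omega,\ p\in\cP,\ u(p)=u,\ 1\le l\le J\big\}\times\F^{\cI}.
\]
The sets $B_u$ are pairwise disjoint and disjoint from $N$.

Fix $y=(\iota_\omega(p),e_l)$ with $u(p)=u$. By \eqref{e:glue}, $s_lg_u(y,\cdot)$ is a sum of $\rho_p$ independent random variables, one for each copy of $Y_0$ through $\iota_\omega(p)$. Each of them is a sum of $\mu_p$ distinct nontrivial characters. So it has mean zero, variance $\mu_p$, and fourth moment at most $\mu_p^3$. Since $\rho_p\mu_p=Q_u$ and $\mu_p^2\le4^n\le Q_u$, it follows that
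\[
\E|g_u(y,\cdot)|^2=Q_u,\qquad \E|g_u(y,\cdot)|^4\le3Q_u^2+\rho_p\mu_p^3\le4Q_u^2.
\]
Together with \eqref{e:proportions} and \eqref{e:near}, this yields
\begin{equation}\label{e:far}
Q_u|B_u|\le\tfrac32\Lambda|N|,\qquad \|g_u\|_1\le\tfrac32\Lambda|N|\,Q_u^{-1/2},\qquad \|g_u\|_4^4\le6Q_u\Lambda|N|.
\end{equation}

\smallskip
\textit{Step 6: conclusion.}
Define $D_u:=\{w\in B_u:|\Pi\psi_u(w)|\ge h_u\}$. Since $\Pi$ is an orthogonal projection, \eqref{e:proportions} and \eqref{e:near} give
\[
\langle\Pi\psi_u,g_u\rangle=\beta\langle\psi_u,\Psi_u\rangle\ge0.09\sqrt\Lambda\,|N|.
\]
By \eqref{e:far} and \eqref{e:Q}, the part of this inner product coming from $B_u\setminus D_u$ is at most $h_u\|g_u\|_1\le0.015\sqrt\Lambda\,|N|$. On $D_u$ we use H\"older's inequality and $\|\Pi\psi_u\|_2\le|N|^{1/2}$, and get
\[
0.07\sqrt\Lambda\,|N|\le|N|^{1/2}\|g_u\|_4|D_u|^{1/4}\le|N|^{1/2}\big(6Q_u\Lambda|N||D_u|\big)^{1/4}.
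\]
Using \eqref{e:Q} once more, we conclude that
\[
|D_u|\ge\frac{(0.07)^4}{6}\,\frac{\Lambda|N|}{Q_u}\ge10^{-10}\,\frac{|N|}{h_u^2},
\]
which is \eqref{e:packets}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:most}]
We first claim that for every integer $q\ge0$ there are a space $X$, a list $\tau$, and a nonzero function $f:X\to\{0,\pm1\}$ of mean zero such that
\begin{equation}\label{e:ratio}
\#\{M_\tau f\ge H\}\ge q\,cH^{-2}\,\#\supp f.
\end{equation}
For $q=0$ take the nontrivial character of $X=\F$.

Suppose that $X,\tau,f$ are given, with $\tau$ separating. Write $A:=\supp f$ and $E:=\{M_\tau f\ge H\}$. Apply Proposition~\ref{p:packets} with $h_u:=H/|\widehat f(u)|$ if $\widehat f(u)\ne0$, and $h_u:=1$ otherwise. On $X\times W$ define
\[
f'(x,w):=\sum_{u\in X^*}\widehat f(u)\chi_u(x)\psi_u(w)=
\begin{cases}\epsilon(w)f(x+\theta(w)),&w\in N,\\0,&w\notin N.\end{cases}
\]
This function takes values in $\{0,\pm1\}$, has mean zero, and its support has $\#A\,\#N$ points. Let $\tau'$ be the list $\tau$ followed by $\sigma$.

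If $I$ is an interval for $\tau$, then $I\times W^*$ is an interval for $\tau'$, and
\[
P_{I\times W^*}f'(x,w)=\epsilon(w)(P_If)(x+\theta(w)),\qquad w\in N.
\]
Hence $M_{\tau'}f'\ge H$ at no fewer than $\#E\,\#N$ points of $X\times N$.

Next, for each $u$, the frequencies whose first component is $u$ and at which all tests of $\sigma$ vanish share a single word, so they form an interval. The corresponding projection of $f'$ is $\widehat f(u)\chi_u(x)\Pi\psi_u(w)$. If $\widehat f(u)\neq0$, its modulus is at least $H$ on $X\times D_u$. These sets are pairwise disjoint and disjoint from $X\times N$. By \eqref{e:packets} and Parseval's identity, their total cardinality is at least
\[
\#X\sum_{u}c\,\#N\,\frac{|\widehat f(u)|^2}{H^2}=cH^{-2}\,\#A\,\#N.
\]
This proves \eqref{e:ratio} for $q+1$, and the claim follows.

\smallskip
We now pass to a set of large density by taking independent copies, as in Stein's maximal principle \cite{Ste61}, but we combine them so that the result stays bounded. Fix $X,\tau,f$ as in the claim, with $\tau$ separating and $\#E\ge(2/\delta)\#A$. On $X^L$ define
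\[
F(x_1,\dots,x_L):=\sum_{i=1}^Lf(x_i)\prod_{j>i}\big(1-|f(x_j)|\big).
\]
At most one term is nonzero at each point, so $|F|\le1$. As the list, take $\tau$ on the first factor, followed by $\tau$ on the second factor, and so on. If $I$ is an interval for $\tau$, then
\[
I_i:=\{(\zeta_1,\dots,\zeta_L):\ \zeta_1=\dots=\zeta_{i-1}=0,\ \zeta_i\in I\}
\]
is an interval for the new list.

The projection $P_{I_i}$ averages in $x_1,\dots,x_{i-1}$ and applies $P_I$ in $x_i$. It annihilates the terms of $F$ of index less than $i$, because $f$ has mean zero. At a point with $x_j\notin A$ for all $j>i$, the projections of the terms of index greater than $i$ vanish as well. So at such a point $P_{I_i}F=(P_If)(x_i)$.

Consequently the maximal function of $F$ is at least $H$ whenever some coordinate lies in $A\cup E$ and the last such coordinate lies in $E$. The remaining points have density at most
\[
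\Big(1-\frac{\#E}{\#X}\Big)^L+\frac{\#A}{\#E},
\]
which is at most $\delta$ if $L$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:all}]
Let $X_0,\tau^0,F_0$ be given by Proposition~\ref{p:most} with $\delta=2^{-256H}$, and put $Z_4:=\{M_{\tau^0}F_0<H\}$. We construct sets $Z_4\supset Z_5\supset\cdots$ such that $Z_i$ has density at most $2^{-16Hi^2}$.

Given $Z_i$, apply Lemma~\ref{l:small} with $L=6Hi^2$. We obtain a list $\tau^i$ of affine maps, a function $g_i$ with $|g_i|\le1$, and a set $Z_{i+1}\subset Z_i$ such that
\[
M_{\tau^i}g_i\ge2Hi^2\quad\text{on } Z_i\setminus Z_{i+1}.
\]
The density of $Z_{i+1}$ is at most $2^{-26Hi^2}\le2^{-16H(i+1)^2}$, since $i\ge4$. As $X_0$ is finite, $Z_{i_0+1}$ is empty for some $i_0\ge4$.

Let $X:=X_0\times\F^{\{4,\dots,i_0\}}$, with points $(x,y)$ and frequencies $(\zeta,\eta)$, and put
\[
F(x,y):=F_0(x)+\sum_{i=4}^{i_0}i^{-2}(-1)^{y_i}g_i(x).
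\]
Then $|F|\le2$. The list $\tau$ begins with the coordinates $\eta_4,\dots,\eta_{i_0}$. It continues, for $i=4,\dots,i_0$ in turn, with the products $\eta_i\,\tau^i_j(\zeta)$, $j=1,2,\dots$, which are tests because each $\tau^i_j$ is affine. It ends with $\tau^0$.

When $\eta=0$, all the middle tests vanish. When $\eta=e_i$, the middle tests reduce to $\tau^i$ and zeros. Hence $I\times\{0\}$ is an interval for every $\tau^0$-interval $I$, and $I\times\{e_i\}$ is an interval for every $\tau^i$-interval $I$. It follows that
\[
M_\tau F(x,y)\ge\max\Big(M_{\tau^0}F_0(x),\ \max_{4\le i\le i_0}i^{-2}M_{\tau^i}g_i(x)\Big)\ge H
\]
at every point.
\end{proof}

\section{Proof of Theorem~\ref{t:oblique}}
\label{s:proof_oblique}

Let $\xi\in(0,\infty)^d$ be a point as in the definition of an oblique gauge, and let $\lambda(k):=\nabla\nu(\xi)\cdot k=\lambda_1k_1+\dots+\lambda_dk_d$. After permuting the coordinates we may assume that $\lambda_1\lambda_2\ne0$. We regard $(\N_0^d,\oplus)$ as a vector space over $\F$.

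\subsection{Realizing a list by an oblique linear form}

\begin{lemma}\label{l:embed}
Let $\tau=(\tau_1,\dots,\tau_m)$ be a list on $X^*$. There are $M\ge1$ and an affine map $\Phi:X^*\to\{0,\dots,2^M-1\}^d$ such that
\[
\lambda(\Phi(\zeta'))\ge\lambda(\Phi(\zeta))+1\quad\text{whenever }\ \tau(\zeta)<\tau(\zeta').
\]
\end{lemma}

\begin{proof}
We take the last $d-2$ coordinates of $\Phi$ to be zero and omit them. The reflection $k_i\mapsto2^M-1-k_i$ is affine with respect to $\oplus$, so we may assume that $\lambda_1,\lambda_2>0$.

For positive integers $p,q$ define $\phi_{p,q}:\F^2\to\N_0^2$ by
\begin{align*}
\phi_{p,q}(0,0)&:=(p,q),&\phi_{p,q}(1,0)&:=(2p,0),\\
\phi_{p,q}(0,1)&:=(0,2q),&\phi_{p,q}(1,1)&:=(p\oplus2p,\,q\oplus2q).
\end{align*}
The $\oplus$-sum of the four values is zero, so this map is affine. The number $p\oplus2p$ has one more binary digit than $p$, so it is at least $p+1$, and likewise for $q$. Therefore
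\begin{equation}\label{e:block}
\begin{aligned}
\big|\lambda(\phi_{p,q}(A,B))-\lambda(p,q)\big|&\le|\lambda_1p-\lambda_2q|&&\text{if } AB=0,\\
\lambda(\phi_{p,q}(A,B))-\lambda(p,q)&\ge\lambda_1+\lambda_2&&\text{if } AB=1.
\end{aligned}
\end{equation}

Write $\tau_j=A_jB_j$. Starting from $\Phi_{m+1}:=0$, we define for $j=m,\dots,1$
\[
\Phi_j(\zeta):=2^{b_j}\phi_{p_j,q_j}\big(A_j(\zeta),B_j(\zeta)\big)+\Phi_{j+1}(\zeta).
\]
Here the integer $b_j\ge0$ is chosen first, so large that $2^{b_j}$ exceeds all coordinates of all values of $\Phi_{j+1}$ and
\[
2^{b_j}(\lambda_1+\lambda_2)\ge2+\max_\zeta\lambda(\Phi_{j+1}(\zeta)).
\]
Then, by Dirichlet's approximation theorem, we choose positive integers $p_j,q_j$ with
\[
2^{b_j}|\lambda_1p_j-\lambda_2q_j|\le\frac1{2m}.
\]
The two summands in $\Phi_j$ occupy disjoint binary digits, so $\Phi:=\Phi_1$ is affine.

Suppose that the words $\tau(\zeta)<\tau(\zeta')$ first differ at position $j$. By \eqref{e:block}, each block of index less than $j$ contributes at least $-1/m$ to $\lambda(\Phi(\zeta'))-\lambda(\Phi(\zeta))$. The block of index $j$ contributes at least $2^{b_j}(\lambda_1+\lambda_2)-1/m$. The remaining blocks together contribute at least $-\max\lambda(\Phi_{j+1})$. The total is at least $1$.
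\end{proof}

\subsection{Walsh polynomials with large partial sums}

\begin{lemma}\label{l:polynomial}
For every integer $H\ge1$ there are a Walsh polynomial $g$ with $|g|\le2$ and a finite set $\cR\subset(0,\infty)$ such that
\[
\max_{R\in\cR}|S_Rg(x)|\ge H/2\quad\text{for every } x\in[0,1)^d.
\]
\end{lemma}

\begin{proof}
Take $X,\tau,F$ from Proposition~\ref{p:all}, with $\tau$ separating, and take $M,\Phi$ from Lemma~\ref{l:embed}. For large $s$ choose $n\in2^M\N^d$ within distance $2^M\sqrt d$ of $s\xi$. By homogeneity and differentiability at $\xi$,
\begin{equation}\label{e:linearize}
\nu(n+k)=\nu(n)+\lambda(k)+o(1)\quad\text{as } s\to\infty,
\end{equation}
uniformly for $k\in\{0,\dots,2^M-1\}^d$. Fix $s$ so large that the error is less than $\frac14$ in modulus. Then $\zeta\mapsto\nu(n+\Phi(\zeta))$ is strictly increasing with respect to the order of the words $\tau(\zeta)$. So every nonempty interval has the form
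\[
I=\{\zeta:R<\nu(n+\Phi(\zeta))\le R'\},
\]
with $R,R'$ taken from a fixed finite set $\cR\subset(0,\infty)$.

Define
\[
g:=\sum_{\zeta\in X^*}\widehat F(\zeta)\,w_{n+\Phi(\zeta)}.
\]
We have $n+\Phi(\zeta)=n\oplus\Phi(\zeta)$, and $\zeta\mapsto\Phi(\zeta)\oplus\Phi(0)$ is linear. Hence for each $x\in[0,1)^d$ there is a point $\pi(x)\in X$ such that
\[
w_{n+\Phi(\zeta)}(x)=w_{n+\Phi(0)}(x)\,\chi_\zeta(\pi(x))\quad\text{for all }\zeta\in X^*.
\]
It follows that $|g(x)|=|F(\pi(x))|\le2$ and
\[
|S_{R'}g(x)-S_Rg(x)|=|P_IF(\pi(x))|.
\]
For each $x$, the right-hand side is at least $H$ for some interval $I$.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{t:oblique}]
For $T\in\N$ let $\mathcal O_T$ be the set of $f\in C([0,1]^d)$ for which there is a finite set $\cR$ with
\[
\min_{x\in[0,1)^d}\max_{R\in\cR}|S_Rf(x)|>T.
\]
For fixed $R$ we have $\sup_x|S_Rf(x)|\le C_R\|f\|_{L^1}$, so $\mathcal O_T$ is open. We show that it is dense.

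The identity $x=\frac12-\sum_{j\ge0}2^{-j-2}w_{2^j}(x)$ on $[0,1)$ shows that every algebraic polynomial $f_0$ in $d$ variables has an absolutely convergent Walsh series. Hence $|S_Rf_0|\le C(f_0)$ for all $R$.

Let $\eps>0$, and take $g$ and $\cR$ from Lemma~\ref{l:polynomial}. Choose a continuous function $\widetilde g$ with $|\widetilde g|\le2$ that is so close to $g$ in $L^1$ that $|S_R\widetilde g-S_Rg|\le1$ everywhere for all $R\in\cR$. Then for every $x$,
\[
\max_{R\in\cR}|S_R(f_0+\eps\widetilde g)(x)|\ge\eps(H/2-1)-C(f_0).
\]
This exceeds $T$ if $H$ is large. Thus $\mathcal O_T$ contains a function within distance $2\eps$ of $f_0$, and it is dense by the Weierstrass theorem.

By Baire's theorem, $\bigcap_T\mathcal O_T$ is a dense $G_\delta$ set. For $f$ in this set, $\sup_R|S_Rf(x)|=\infty$ at every $x$. Only finitely many different sums occur in a bounded range of $R$, so the theorem follows.
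\end{proof}

\textit{Note.} The Walsh functions in the sequency ordering and in the Kaczmarz ordering have the form $w_{\varpi(k)}$, where $\varpi$ is affine on each block $[2^j,2^{j+1})$. Each coordinate of the frequencies $n+\Phi(\zeta)$ stays in one such block. So the proof of Theorem~\ref{t:oblique} applies to these two orderings as well.

\section{Proof of Theorem~\ref{t:classification}}
\label{s:proof_classification}

\subsection{Sufficiency of the conditions}
The argument is the one used by Fefferman \cite{Fef71a} for polygons.

\begin{proof}
In both cases there are finitely many linear functions $c_j\xi_{i_j}$, $1\le j\le m$, with $c_j>0$, such that $\nu$ agrees with one of them at each point. Partition $\N_0^d$ into sets $\Lambda_1,\dots,\Lambda_m$ with $\nu(k)=c_jk_{i_j}$ on $\Lambda_j$. Let $f_j$ be the part of $f$ with Walsh spectrum in $\Lambda_j$.

Then $S_Rf_j$ is a one-dimensional partial sum of $f_j$ in the variable $x_{i_j}$. Theorem~\ref{t:billard} and Fubini's theorem give
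\[
\Big\|\sup_R|S_Rf|\Big\|_{L^2}\le C\sum_{j=1}^m\|f_j\|_{L^2}\le C\sqrt m\,\|f\|_{L^2}.
\]
Since Walsh polynomials are dense in $L^2$, it follows that $S_Rf\to f$ almost everywhere.
\end{proof}

\subsection{Necessity of the conditions}
By Theorem~\ref{t:oblique}, it suffices to show that a gauge that is not oblique satisfies the stated condition. For such a gauge, Euler's identity $\xi\cdot\nabla\nu(\xi)=\nu(\xi)>0$ shows that at every point of differentiability $\xi\in(0,\infty)^d$ there is exactly one index $i$ with $\partial_i\nu(\xi)\neq0$, and that
\begin{equation}\label{e:euler}
\nabla\nu(\xi)=\frac{\nu(\xi)}{\xi_i}\,e_i.
\end{equation}

\subsubsection{The convex case}
\begin{proof}
Let $c_i:=\inf\{\nu(\zeta)/\zeta_i:\zeta_i>0\}$. Then $c_i>0$ and $\nu(\zeta)\ge\max_ic_i\zeta_i$ for all $\zeta$.

Let $\xi$ and $i$ be as in \eqref{e:euler}. By convexity and Euler's identity, for all $\zeta$,
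\[
\nu(\zeta)\ge\nabla\nu(\xi)\cdot\zeta=\frac{\nu(\xi)}{\xi_i}\,\zeta_i.
\]
Hence $\nu(\xi)\le c_i\xi_i$. A convex function is differentiable almost everywhere, so by continuity $\nu(\zeta)=\max_ic_i\zeta_i$ for all $\zeta$. Thus $K=\prod_i[0,1/c_i]$.
\end{proof}

\subsubsection{The piecewise smooth case}
\begin{proof}
Consider one of the connected open cones on which $\nu$ is $C^1$. The index $i$ in \eqref{e:euler} is locally constant on this cone, and therefore constant. By \eqref{e:euler}, the function $\nu(\xi)/\xi_i$ has zero gradient there. So $\nu(\xi)=c\,\xi_i$ on the closure of the cone, for some $c>0$. The finitely many closures cover $[0,\infty)^d$, and hence $\{\nu=1\}$ lies in finitely many hyperplanes of the required form.
\end{proof}

\end{document}
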